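\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\EEmb}{\operatorname{EEmb}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\tp}{\operatorname{tp}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title[A short proof of automatic homeomorphicity]{A short proof of automatic homeomorphicity for monoids of elementary self-embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pech and Pech proved that, for a countable saturated structure whose automorphism group has a trivial center, automatic homeomorphicity passes from that group to the monoid of elementary self-embeddings. Marimon and Pinsker removed the assumption on the center.

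We give a short proof of the stronger statement. It consists of one L\"owenheim--Skolem argument, which turns countably many self-embeddings into automorphisms, and one cancellation in the monoid. The center plays no role. The same proof yields the corresponding strengthening of a theorem of Lascar.
\end{abstract}

\maketitle

\section{Automatic homeomorphicity}

For a set $A$, let $T_A$ be the monoid of all maps $A\to A$, where $fg$ means $f\circ g$. We give $T_A$ the topology of pointwise convergence, so a basic neighborhood of $f$ consists of the maps that agree with $f$ on a given finite set. This topology is Hausdorff and makes composition continuous. A transformation monoid is \emph{closed} if it is closed in $T_A$, and a permutation group is \emph{closed} if it is closed in $\Sym(A)$. A bar over a permutation group denotes its closure in $T_A$.

\begin{definition}
A closed transformation monoid on a countable set $A$ has \emph{automatic homeomorphicity} if all its isomorphisms onto closed transformation monoids on $A$ are homeomorphisms. For closed permutation groups the definition is the same, with closed permutation groups as targets.
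\end{definition}

Many groups are known to have this property, most often because they have the small index property (see \cite{Mac11}). Bodirsky, Pinsker, and Pongr\'acz \cite{BPP} began the study of monoids and isolated the problem of passing from a group $G$ to $\overline G$. Positive solutions were obtained for
\begin{itemize}
\item homogeneous relational structures with no algebraicity and with the joint extension property \cite{BPP},
\item the ordered set of rationals \cite{BTV},
\item countable saturated structures whose automorphism group has a trivial center (Pech and Pech \cite{PP}),
\item all countable saturated structures (Marimon and Pinsker \cite[Section 4.1]{MP}, building on \cite{PP}).
\end{itemize}

Like these papers, we reduce the problem to algebra. The following criterion and its proof are essentially \cite[Proposition 11, Lemma 12]{BPP}. We include the proof for completeness.

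\begin{proposition}\label{criterion}
Let $G\le\Sym(A)$, and suppose that the only endomorphism of $\overline G$ fixing $G$ pointwise is the identity. Let $\varphi$ be an isomorphism from $\overline G$ onto a closed monoid $N\le T_X$. If $\varphi$ restricts to a homeomorphism $\psi\colon G\to\varphi(G)$, then $\varphi$ is a homeomorphism.
\end{proposition}

\begin{proof}
Put $H=\varphi(G)\le\Sym(X)$. Given $x\in X$, continuity of $\psi$ at the identity provides a finite set $F_x\subseteq A$ such that $\psi(g)$ fixes $x$ whenever $g$ fixes $F_x$ pointwise. Hence $\psi(g)(x)$ depends only on the restriction of $g$ to $F_x$. For $f\in\overline G$ set $\overline\psi(f)(x)=\psi(g)(x)$, where $g\in G$ agrees with $f$ on $F_x$. This is a continuous extension of $\psi$, so by density it is a homomorphism $\overline G\to\overline H\subseteq N$. In the same way $\psi^{-1}$ has a continuous extension $\chi\colon\overline H\to\overline G$.

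The endomorphism $\varphi^{-1}\overline\psi$ fixes $G$ pointwise, so $\varphi=\overline\psi$. Thus $\varphi$ is continuous and $N=\overline H$. The continuous map $\chi\varphi$ is the identity on $G$, hence on $\overline G$. So $\varphi^{-1}=\chi$ is continuous too.
\end{proof}

\section{Main results}

Signatures may have any cardinality. A countable structure is \emph{saturated} if it realizes every $1$-type over each of its finite subsets; it then realizes all $n$-types over them as well. Countable $\aleph_0$-categorical structures are saturated. Besides the Tarski--Vaught test, we use two textbook facts \cite[Sections 10.1 and 10.2]{Hod93}.
\begin{enumerate}
\item[(F1)] If $\bA$ and $\bB$ are countable saturated structures and $\bar a,\bar b$ are finite, possibly empty, tuples with $(\bA,\bar a)\equiv(\bB,\bar b)$, then some isomorphism $\bA\to\bB$ sends $\bar a$ to $\bar b$.
\item[(F2)] Every structure has an $\aleph_1$-saturated elementary extension in which each elementary map between countable subsets extends to an automorphism.
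\end{enumerate}
The monoid $\EEmb(\bA)$ of elementary self-embeddings of a structure $\bA$ is closed, and its group of units is $\Aut(\bA)$. If $\bA$ is countable and saturated, then (F1) gives $\EEmb(\bA)=\overline{\Aut(\bA)}$.

We prove the main theorem of \cite{PP} (Theorem 2.2 there) in the stronger form due to \cite{MP}.

\begin{theorem}\label{main}
Let $\bA$ be a countable saturated structure. If $\Aut(\bA)$ has automatic homeomorphicity, then so does $\EEmb(\bA)$.
\end{theorem}

The hypothesis on the group cannot be omitted, even for $\aleph_0$-categorical structures \cite{BEKP}.

The second theorem of \cite{PP} starts from the following result of Lascar, which we quote in the form of \cite[Theorem 2.3]{PP}. We take $G$-finiteness in Lascar's sense: every open subgroup of $\Aut(\bA)$ has a smallest open subgroup of finite index. Only the conclusion of his theorem enters our argument, and it is not used for Theorem~\ref{main}.

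\begin{theorem}[Lascar \cite{Las89}]\label{lascar}
If $\bA$ is countable, $\aleph_0$-categorical and $G$-finite, and $\bB$ is countable, then every monoid isomorphism $\EEmb(\bA)\to\EEmb(\bB)$ restricts to a homeomorphism $\Aut(\bA)\to\Aut(\bB)$.
\end{theorem}

We obtain \cite[Theorem 2.4]{PP}, again with no assumption on the center (cf.~\cite{MP}).

\begin{theorem}\label{second}
For $\bA$ and $\bB$ as in Theorem~\ref{lascar}, every monoid isomorphism $\EEmb(\bA)\to\EEmb(\bB)$ is a homeomorphism.
\end{theorem}

By Proposition~\ref{criterion}, both theorems come down to one statement.

\begin{proposition}\label{rigid}
Let $\bA$ be a countable saturated structure, and let $\Phi$ be an endomorphism of $\EEmb(\bA)$ that fixes $\Aut(\bA)$ pointwise. Then $\Phi$ is the identity.
\end{proposition}

The strategy of \cite{BPP,BTV,PP} is to find a class of special embeddings, to show that $\Phi$ fixes them, and to express every other embedding through them. In \cite{PP} the special embeddings are those with superhomogeneous image. For such an $h$ it is shown that $\Phi(h)$ has the same image as $h$, and then that it differs from $h$ by a central automorphism. An arbitrary $f$ is handled by making the images of $h$ and $hf$ superhomogeneous simultaneously. For this, $\bA$ is first replaced by a structure with quantifier elimination in a countable signature, a reduction that \cite{MP} also uses.

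We instead use a single auxiliary embedding $h$ and never determine $\Phi(h)$. It is enough that $\Phi(h)=he$ for some injection $e$. We choose $h$ so that $f$ itself, as well as a sequence of automorphisms converging to $f$, extends along $h$ to automorphisms. Then $e$ cancels. This makes the analysis of images and of the center unnecessary, and the construction of $h$ needs neither a change of signature nor Fra\"\i ss\'e's theorem.

Two ingredients come from \cite{PP}: condition (D2) below is the second clause in their definition of superhomogeneity, and the idea of closing a countable set under chosen automorphisms of a big model is from their Proposition 4.1. That an elementary self-embedding extends to an automorphism of a larger model is standard, and we claim no priority for this device or for the removal of the center. The contribution of this note is the shorter argument. It uses no result of \cite{PP} or \cite{MP}.

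\section{Dilations}

In this section and the next, $\bA$ is a countable saturated structure, $G=\Aut(\bA)$, and $M=\EEmb(\bA)$.

\begin{definition}
An embedding $h\in M$ is a \emph{dilation} for a set $S\subseteq M$ if
\begin{enumerate}
\item[(D1)] for every $s\in S$ there is $\alpha\in G$ with $\alpha h=hs$, and
\item[(D2)] for every $y\in A\setminus\im(h)$ there is $\alpha\in G$ with $\alpha h=h$ and $\alpha(y)\ne y$.
\end{enumerate}
\end{definition}

Note that the elements of $S$ need not be invertible.

\begin{example}
Let $\bA$ be a vector space of countably infinite dimension over a finite field. Any injective linear map $h$ whose image has infinite codimension is a dilation for all of $M$, because isomorphisms between subspaces of infinite codimension extend to automorphisms. Here $G$ has a non-trivial center unless the field has two elements.
\end{example}

\begin{proposition}\label{intertwine}
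Let $\Phi$ be an endomorphism of $M$ that fixes $G$ pointwise. If $S\subseteq M$ has a dilation, then there is an injection $e\colon A\to A$ such that
\[
e\,\Phi(s)=s\,e\qquad\text{for all }s\in S.
\]
\end{proposition}

\begin{proof}
Let $h$ be a dilation for $S$. If $\alpha\in G$ satisfies $\alpha h=h$, then $\alpha\Phi(h)=\Phi(h)$, so $\alpha$ fixes every point of $\im(\Phi(h))$. By (D2) this forces $\im(\Phi(h))\subseteq\im(h)$. Hence $\Phi(h)=he$ for an injection $e\colon A\to A$. For $s\in S$ and $\alpha$ as in (D1),
\[
he\,\Phi(s)=\Phi(hs)=\Phi(\alpha h)=\alpha he=hse.
\]
Now cancel the injection $h$.
\end{proof}

\section{Existence of dilations}

\begin{proposition}\label{exist}
Every countable set $S\subseteq M$ has a dilation.
\end{proposition}

\begin{proof}
Let $\bC\succeq\bA$ be as in (F2). We choose three kinds of automorphisms of $\bC$.
\begin{itemize}
\item For $s\in S$, let $\sigma_s$ extend the elementary map $s$.
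\item For $c\in C\setminus A$, let $\tau_c$ fix $A$ pointwise and move $c$. This is possible because $\tp(c/A)\cup\{x\ne c\}$ is finitely satisfiable in $A$, and is therefore realized in $\bC$.
\item For finite $F\subseteq C$, let $\rho_F$ satisfy $F\subseteq\rho_F(A)$. This is possible because $\bA$ realizes the type of a tuple enumerating $F$.
\end{itemize}
Let $\Gamma_0$ be the group generated by the $\sigma_s$. Given $\Gamma_n$, put $B_n=\bigcup_{\gamma\in\Gamma_n}\gamma(A)$, and let $\Gamma_{n+1}$ be generated by $\Gamma_n$, the $\tau_c$ with $c\in B_n\setminus A$, and the $\rho_F$ with $F\subseteq B_n$ finite. Then $\Gamma=\bigcup_n\Gamma_n$ and $B=\bigcup_n B_n$ are countable, and $B$ is $\Gamma$-invariant and contains $A$.

For every finite $F\subseteq B$ we have $F\subseteq\rho_F(A)\subseteq B$, and $\rho_F(A)$ is a saturated elementary substructure of $\bC$. So every $1$-type of $\bC$ over $F$ is realized by an element of $B$. By the Tarski--Vaught test, $B$ is the universe of an elementary substructure $\bB\preceq\bC$, and $\bB$ is saturated. By (F1) there is an isomorphism $\theta\colon\bB\to\bA$.

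Let $h$ be the restriction of $\theta$ to $A$. Then $h\in M$ because $\bA\preceq\bB$, and $\theta\gamma\theta^{-1}\in G$ for all $\gamma\in\Gamma$. Condition (D1) holds with $\alpha=\theta\sigma_s\theta^{-1}$. Condition (D2) holds with $\alpha=\theta\tau_c\theta^{-1}$, where $c=\theta^{-1}(y)\in B\setminus A$.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Proposition~\ref{rigid}]
Let $f\in\EEmb(\bA)$, and choose automorphisms $g_0,g_1,\dots$ converging to $f$. Propositions~\ref{exist} and~\ref{intertwine}, applied to $S=\{f,g_0,g_1,\dots\}$, give an injection $e$ with
\[
e\,\Phi(f)=fe\qquad\text{and}\qquad eg_n=g_ne\quad\text{for all }n.
\]
In the limit the second equation becomes $ef=fe$. Thus $e\,\Phi(f)=ef$, and so $\Phi(f)=f$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{second}]
Let $\varphi$ be an isomorphism from $\EEmb(\bA)=\overline{\Aut(\bA)}$ onto a closed monoid $N\le T_X$. It maps $\Aut(\bA)$ onto the group of units $\{g\in\Sym(X)\mid g,g^{-1}\in N\}$, which is closed in $\Sym(X)$. This restriction is a homeomorphism: by hypothesis in Theorem~\ref{main}, and by Theorem~\ref{lascar} in Theorem~\ref{second}. By Propositions~\ref{rigid} and~\ref{criterion}, $\varphi$ is a homeomorphism.
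\end{proof}

\end{document}
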